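\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{construction}{Construction}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title{The width-volume inequality via Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guth's inequality
$W_k(U) < C(n) \textrm{Volume}(U)^{k/n}$ for bounded open sets
$U \subset \mathbb{R}^n$, in every codimension and with integer
coefficients. The cycles that sweep out $U$ are graphs of explicit
Lipschitz functions, and their volumes are estimated with Fubini's
theorem.
\end{abstract}

\maketitle

This paper gives a new proof that an open set of small volume in
Euclidean space can be swept out by surfaces of small area. The result
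is due to Guth \cite{Gu1}, who obtained the surfaces by bending planes
in general position around the skeleton of a lattice. We use graphs of
functions instead, and we move them by raising the functions near one
unit cube at a time. The construction and the estimate together take
about a page.

\vskip5pt
{\bf Sweepouts and k-width}

Let $U$ be a bounded open set in $\mathbb{R}^n$. Informally, an
$(n-k)$-parameter family of relative $k$-cycles sweeps out $U$ if its
members fit together to cover $U$ with non-zero degree. The basic
example is a family of parallel $k$-planes. The $k$-width $W_k(U)$ is
the infimum, over all such families, of the largest $k$-volume that a
member has inside $U$. This notion comes from work of Almgren \cite{A}
and Gromov \cite{Gr}. We assume throughout that $U$ is non-empty and
that $1 \le k \le n-1$, since the cases $k=0$ and $k=n$ are trivial. We
write $V(U)$ for the volume of $U$.

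\vskip5pt
{\bf The width-volume inequality}

\begin{introtheorem} (Guth) Every bounded open set
$U \subset \mathbb{R}^n$ satisfies $W_k(U) < C(n) V(U)^{k/n}$.
\end{introtheorem}

Our proof gives the explicit constant $(6k+3)^k n^{1+k/2}$.

We keep the outline of Guth's argument. If $U$ has volume about 1 and
$S$ is a periodic union of $k$-planes, then an average translate of $S$
meets $U$ in bounded $k$-volume. So it is enough to sweep out a large
cube by cycles that lie in $S$ apart from a piece of bounded size. The
difficulty is to find these cycles, and this is the step that we do
differently.

Here is the picture in the plane. Take a curve that runs horizontally
at an integer height $p+1$, descends along the diagonal of a lattice
square, and continues at height $p$. Move the ramp one unit to the
right by interpolating linearly between the two graphs. During this
move, all but a bounded part of the curve stays on horizontal and
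diagonal lattice lines. Once the ramp has crossed the whole region, the
curve has risen by one unit, and we start again from the left.

The same thing can be done with functions of $k$ variables, using
distances in the sup norm as ramps. We get a one-parameter family of
1-Lipschitz functions $h_s$. In codimension $m = n-k$, we take the
graphs of
$$x \mapsto (h_{t_1}(x), \dots, h_{t_m}(x)).$$
Each coordinate has its own parameter and is in motion over only one
small cube. Therefore the graph leaves a fixed periodic set over at
most $m$ small cubes.

\vskip5pt
{\bf Related results}

In \cite{Gu1}, the set $S$ is the $k$-skeleton of the unit lattice. A
piecewise linear map, defined on a specially built triangulation,
collapses everything outside an $\epsilon$-neighborhood of the dual
skeleton into $S$. A general position argument limits how often a plane
can meet this neighborhood. One must then bound the volume and the
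multiplicity of the image of each plane, uniformly in $\epsilon$. Guth
developed the bending method further in \cite{Gu2}, for mod 2 cycles.
We enlarge $S$ by some diagonal planes, and in return we need no
collapsing map, no general position, and no small parameter. There is
also no multiplicity to estimate, because a graph is embedded.

For $k > n/2$, Falconer \cite{Fa} had shown by Fourier analysis that
suitably chosen parallel planes already work. Besicovitch sets rule
this out for $k=1$. Both facts are discussed in \cite{Gu1}.

Two other ingredients have precedents. Averaging over translates of a
grid goes back to the deformation theorem of Federer and Fleming
\cite{FF}. Moving a hypersurface across one small region at a time is a
standard way to build sweepouts in codimension one; see for instance
Glynn-Adey and Liokumovich \cite[Section 2]{GAL}. In higher
codimension, families that change in only a few small balls at once
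were used by Guth and Liokumovich \cite{GL}, and recently by Wu
\cite{Wu}, to prove Weyl laws for widths. Our contribution is to make
these moves with graphs, separately in each coordinate. The proof
relies on none of the results just mentioned.

\vskip5pt
{\bf The plan of the paper}

Section 1 recalls the definition of $k$-width and checks the routine
fact that deformed parallel planes form a sweepout. Section 2 contains
the proof of Theorem 1. Section 3 gives two variations, including the
version for subsets of a rectangle.

\section{Families of cycles}

We use the definition of \cite[Section 1]{Gu1}. Let $M$ be a compact
oriented Riemannian $n$-manifold. Chains are Lipschitz chains with
integer coefficients, taken modulo chains in $\partial M$. The flat
norm of a chain $Z$ is
$\inf_Y [\textrm{mass}(Z - \partial Y) + \textrm{mass}(Y)]$, and flat
chains are obtained by completing in this norm. A family of $k$-cycles
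is a continuous map $F$ from a finite simplicial complex $P$ to the
space of flat $k$-cycles.

To glue a family together, triangulate $P$ finely and assign a
$(k+i)$-chain $C(\Delta)$ to each oriented $i$-simplex $\Delta$, so
that $\partial C(\Delta) = C(\partial \Delta)$. For a vertex $v$, the
cycle $C(v)$ should approximate $F(v)$, and for $i \ge 1$ the chain
$C(\Delta)$ should have small mass. All sufficiently fine choices
induce the same homomorphism $H_{n-k}(P) \to H_n(M, \partial M)$, and
$F$ sweeps out $M$ if this homomorphism is non-zero. The $k$-width is
the infimum of $\sup_p \textrm{mass}(F(p))$ over such families. For an
open set $U$, one works modulo chains outside $U$ and counts only the
mass inside $U$.

From now on, $m = n-k$. For a positive integer $L$ we put
$$B = [0,L]^k, \qquad T = [0,L]^m, \qquad M = B \times T.$$

\begin{lemma} Let $\Phi: M \to M$ be a Lipschitz map taking each
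hyperface of $M$ into itself. Then the cycles
$F(t) = \Phi_\#(B \times \{t\})$, for $t \in T$, sweep out $M$, and
their restrictions sweep out any open set $U \subset (0,L)^n$.
\end{lemma}

\begin{proof} Since $\Phi$ preserves $\partial M$, each $F(t)$ is a
relative cycle, and $F(t) = 0$ for $t \in \partial T$. Regard $T$ as a
face of the $m$-sphere $P = \partial [0,L]^{m+1}$, and extend $F$ by
zero. For an oriented affine $i$-simplex $\Delta \subset T$, let
$C(\Delta) = (-1)^{ki} \Phi_\#(B \times \Delta)$. Then
$\partial C(\Delta) = C(\partial \Delta)$ modulo $\partial M$, and
$$\textrm{mass}(C(\Delta)) \le \textrm{Lip}(\Phi)^{k+i} L^k \,
\textrm{vol}_i(\Delta).$$
Applied to segments, this shows that $F$ is continuous. Applied to a
fine triangulation, it shows that we may use $C$, extended by zero, to
glue the family. The fundamental class of $P$ is then sent to
$\pm \Phi_*[M]$. The straight-line homotopy from $\Phi$ to the identity
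preserves each hyperface, so $\Phi_*[M] = [M]$.

Restriction to $U$ does not increase mass, commutes with relative
boundaries, and takes the fundamental class of $M$ to that of $U$. So
the restricted family sweeps out $U$.
\end{proof}

\section{The width-volume inequality}

We now prove Theorem 1 with an explicit constant. Taking the maximum
over $k$ gives a constant that depends only on $n$.

\begin{theorem} Every bounded open set $U \subset \mathbb{R}^n$
satisfies
$$W_k(U) < C(k,n) V(U)^{k/n}, \qquad C(k,n) = (6k+3)^k n^{1+k/2}.$$
\end{theorem}

\begin{proof} Both sides scale in the same way, so we may assume that
$V(U) = (2k+1)^{-m}$. Let
$\pi: \mathbb{R}^k \times \mathbb{R}^m \to \mathbb{R}^k$ be the
projection, and write $|X|$ for the Lebesgue measure of
$X \subset \mathbb{R}^k$.

We first choose a good position for $U$. Let $\Lambda$ be the set of
the $(2k+1)^m$ linear maps $\mathbb{R}^k \to \mathbb{R}^m$ whose
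components all belong to the list $0, \pm x_1, \dots, \pm x_k$. Define
$$S = \{ (x, \lambda(x) + z) : x \in \mathbb{R}^k, \
\lambda \in \Lambda, \ z \in \mathbb{Z}^m \}.$$
For $v \in [0,1]^m$, the translate $U_v = U - (0,v)$ satisfies
$$|\pi(U_v \cap S)| \le \sum_{\lambda \in \Lambda} \,
\sum_{z \in \mathbb{Z}^m} \int_{\mathbb{R}^k}
1_U(x, \lambda(x) + z + v) \, dx.$$
By Fubini's theorem, the average of the right side over $v$ is
$(2k+1)^m V(U) = 1$. After translating $U$, we may therefore assume
that
\begin{equation} \label{average}
|\pi(U \cap S)| \le 1.
\end{equation}
The set $S$ is invariant under $\mathbb{Z}^n$, so we may also assume
that $U \subset (0,L)^n$ for some integer $L$.

Next we sweep out this cube, using the following functions.

\begin{construction} (Raising a graph one cube at a time) There are
1-Lipschitz functions $h_s: B \to [0,L]$, for $s \in [0,L]$, with these
properties.

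1. The map $(x,s) \mapsto h_s(x)$ is Lipschitz, $h_0 = 0$, and
$h_L = L$.

2. For each $s$ there is an axis-parallel cube
$E_s \subset \mathbb{R}^k$ of side 3 such that
$$h_s(x) \in \{0, \pm x_1, \dots, \pm x_k\} + \mathbb{Z}
\quad \textrm{for all } x \in B \setminus E_s.$$
\end{construction}

Given these functions, define $\Phi: M \to M$ by
$$\Phi(x,t) = (x, h_{t_1}(x), \dots, h_{t_m}(x)).$$
By property 1, this map is Lipschitz and takes each hyperface into
itself. By Lemma 1.1, the graphs $\Gamma_t = \Phi(B \times \{t\})$
sweep out $U$. Each has multiplicity one, so its mass in $U$ is
$\textrm{vol}_k(\Gamma_t \cap U)$.

By property 2, the point $\Phi(x,t)$ lies in $S$ unless $x$ lies in one
of the cubes $E_{t_i}$. Hence
\begin{equation} \label{cover}
\pi(\Gamma_t \cap U) \subset
\pi(U \cap S) \cup E_{t_1} \cup \dots \cup E_{t_m}.
\end{equation}
By \eqref{average}, this set has measure at most $1 + m 3^k < n 3^k$.
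The map $x \mapsto \Phi(x,t)$ has Lipschitz constant at most
$\sqrt{1+m} \le \sqrt{n}$, and it takes $\pi(\Gamma_t \cap U)$ onto
$\Gamma_t \cap U$. Therefore
$$W_k(U) \le \sup_t \textrm{vol}_k(\Gamma_t \cap U)
\le n^{k/2} (1 + m 3^k) < 3^k n^{1+k/2}.$$
Our normalization gives $(2k+1)^k V(U)^{k/n} \ge 1$, and the theorem
follows.
\end{proof}

It remains to carry out Construction 1.

\begin{proof} List the closed unit lattice cubes of $B$ in any order as
$Q_1, \dots, Q_N$. Let $\rho_j(x)$ be the distance from $x$ to $Q_j$ in
the sup norm. If $Q_j = \prod_i [a_i, a_i + 1]$, then
$$\rho_j(x) = \max_{1 \le i \le k} \,
\max \{ 0, \ a_i - x_i, \ x_i - a_i - 1 \}.$$
For $0 \le j \le N$, define a function on $B$ by
$$d_j = \min \{ 1, \rho_{j+1}, \dots, \rho_N \}.$$
These functions are 1-Lipschitz for the Euclidean metric, and
$0 = d_0 \le d_1 \le \dots \le d_N = 1$. Since the $a_i$ are integers,
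$$d_j(x) \in \{0, \pm x_1, \dots, \pm x_k\} + \mathbb{Z}
\quad \textrm{for all } x \in B.$$
Also $d_{j-1} = \min \{ d_j, \rho_j \}$, so $d_{j-1} = d_j$ outside the
set $\{ \rho_j < 1 \}$, which is a cube of side 3.

For integers $0 \le p < L$ and $0 \le j \le N$, put
$$h_{p + j/N} = p + d_j.$$
This is consistent because $p + d_N = (p+1) + d_0$. Between consecutive
multiples of $1/N$, define $h_s$ by linear interpolation in $s$. Then
$h_s(x)$ is 1-Lipschitz in $x$ and $N$-Lipschitz in $s$, and it is
non-decreasing in $s$ from $h_0 = 0$ to $h_L = L$. This gives property
1. If $p + (j-1)/N \le s \le p + j/N$, then $h_s = p + d_j$ outside the
cube $E_s = \{ \rho_j < 1 \}$. This gives property 2.
\end{proof}

\section{Two variations}

For his lower bounds on $k$-dilation, Guth uses a stronger inequality
for subsets of a rectangle \cite[Proposition 2.2]{Gu1}. The same graphs
prove it.

\begin{prop} Let $0 \le l \le k$, and let $U$ be a bounded open set
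contained in
$[0,R_1] \times \dots \times [0,R_l] \times \mathbb{R}^{n-l}$. Then
$$W_k(U) < C(k,n) (R_1 \cdots R_l)^{\frac{n-k}{n-l}}
V(U)^{\frac{k-l}{n-l}}.$$
\end{prop}

\begin{proof} Write $A = R_1 \cdots R_l$. Both sides are homogeneous of
degree $k$ under scaling, while $V(U)/A$ is homogeneous of degree
$n-l > 0$. So we may assume that $V(U) = (2k+1)^{-m} A$. The averaging
step now gives a translate with $|\pi(U \cap S)| \le A$. Each cube
$E_s$ meets $\pi(U)$ in measure at most $3^{k-l} A$. By \eqref{cover},
we have $|\pi(\Gamma_t \cap U)| \le (1 + m 3^k) A$, and so
$W_k(U) < 3^k n^{1+k/2} A$. Finally, since $m \le n-l$,
$$A^{\frac{n-k}{n-l}} V(U)^{\frac{k-l}{n-l}}
= (2k+1)^{-\frac{m(k-l)}{n-l}} A \ge (2k+1)^{-k} A.$$
Combining the last two inequalities proves the proposition.
\end{proof}

Different graphs $\Gamma_t$ may overlap. If we measure volume only in a
compact part of $U$, then we can make them disjoint.

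\begin{prop} Let $K$ be a compact subset of a bounded open set
$U \subset \mathbb{R}^n$. Then some cube containing $U$ is foliated by
Lipschitz graphs over one of its $k$-faces, each meeting $K$ in
$k$-volume less than $C(k,n) V(U)^{k/n}$.
\end{prop}

\begin{proof} Scale and translate as in Section 2. For
$0 < \epsilon < 1$, let
$\Phi_\epsilon = (1-\epsilon) \Phi + \epsilon \, \textrm{id}$. This map
preserves $x$, and its other coordinates are
$(1-\epsilon) h_{t_i}(x) + \epsilon t_i$. Each of these is 1-Lipschitz
in $x$ and increases strictly from $0$ to $L$ with $t_i$. So
$\Phi_\epsilon$ is a homeomorphism of $M$, and the graphs
$\Phi_\epsilon(B \times \{t\})$ foliate $M$.

Choose $\epsilon$ so that $\epsilon \, \textrm{diam}(M)$ is less than
the distance from $K$ to the complement of $U$. Then
$\Phi_\epsilon(x,t) \in K$ implies $\Phi(x,t) \in U$. The part of the
new graph in $K$ therefore lies over $\pi(\Gamma_t \cap U)$, and its
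volume is at most $n^{k/2}(1 + m 3^k)$, as before.
\end{proof}

\end{document}
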